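\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Px}{P^{(n)}_{x}}
\newcommand{\Lopt}{L_{\mathrm{opt}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Unif}{Unif}

\title{Universally consistent depth-based classifiers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Paindaveine and Van Bever defined affine-invariant nearest-neighbor classifiers by computing depth in a sample that has been symmetrized about the point to be classified. They proved consistency for almost everywhere continuous class densities, and left open whether some depth function makes these classifiers universally consistent. We show that one does. The projection depth, with its scale adjusted for mass on hyperplanes, gives a classifier that is strongly consistent under every distribution, as soon as $k\to\infty$ and $k/n\to0$. Strong consistency also holds for the Mahalanobis depth under finite second moments, and for the usual projection depth when every hyperplane has probability below $1/2$. For the halfspace depth, we replace continuity by local $L^p$-integrability. Finally, we show that the halfspace, simplicial and usual projection depths do not yield universal consistency, and that the halfspace depth can fail for a planar distribution that gives no mass to any line.
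\end{abstract}

\noindent\emph{Keywords:} affine-invariance; classification; nearest neighbors; statistical depth functions; universal consistency.

\section{Introduction}

Let $(X,Y)$ be a random vector in $\R^d\times\{0,1\}$, let $\mu$ be the law of $X$, and put $\eta(x)=P[Y=1\mid X=x]$. The Bayes classifier $\I[\eta(x)>1/2]$ has the smallest possible error probability, $\Lopt$. For a classifier $\hat m^{(n)}$ built from a sample $\mathcal D_n$ of i.i.d.\ copies $(X_i,Y_i)$, $i=1,\dots,n$, write
\[
L_n=P[\hat m^{(n)}(X)\ne Y\mid\mathcal D_n].
\]
The classifier is \emph{consistent} if $L_n\to\Lopt$ in probability, and \emph{strongly consistent} if the convergence is almost sure. Either property is called \emph{universal} when it holds for all distributions of $(X,Y)$.

The Euclidean $k$-nearest-neighbor ($k$NN) classifier is universally consistent when $k\to\infty$ and $k/n\to0$ (Stone \cite{Stone}), and strongly so if distance ties are suitably broken (Devroye \emph{et al.} \cite{DGKL}). It is not affine-invariant. Classifiers that compare the depths of a point in the two populations, such as those of Ghosh and Chaudhuri \cite{GC} and of Li, Cuesta-Albertos and Liu \cite{LCL}, are affine-invariant, but their consistency rests on structural assumptions such as ellipticity.

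Paindaveine and Van Bever \cite{PVB} combined the two approaches. To classify $x$, they add to the sample its reflection through $x$, and let the $k$ deepest observations vote. Their Theorem 3.1 states that, for a broad class of depth functions, this rule is consistent if both populations have densities that are continuous almost everywhere. They asked whether the first condition of Stone's theorem holds for at least some depth functions, with a view to universal consistency.

The difficulty is that the neighborhoods depend both on the sample and on $x$. Biau \emph{et al.} \cite{Biau} met the same difficulty with another affine-invariant $k$NN rule, and assumed that $X$ has a density and that $\eta$ is continuous $\mu$-almost everywhere. Metrics chosen from the sample are considered in Chapter 26 of Devroye, Gy\"orfi and Lugosi \cite{DGL}. Hatko \cite{Hatko} objected to the argument given there, and proved universal consistency for random norms from a bounded family that are independent of the sample and of $x$. None of these results gives universal consistency for a depth-based rule.

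In this paper, we exhibit a depth function whose $k$NN classifier is \emph{strongly universally consistent}, under the same conditions on $k$ as in the Euclidean case. It is the projection depth with a slightly adjusted scale, and it coincides with the usual projection depth at every absolutely continuous distribution. We also remove the continuity assumption of \cite{PVB} for the Mahalanobis, projection and halfspace depths. The halfspace depth needs a separate argument and a local integrability condition. Counterexamples show that the choice of depth function matters, and that Stone's condition fails for the halfspace depth.

The paper is organized as follows. Section \ref{sec2} introduces the depth functions and the neighborhoods. Section \ref{sec3} defines the classifiers and states the consistency results. Section \ref{sec4} gives the counterexamples, and Section \ref{sec5} says what remains open. The proofs are in the Appendix.

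\section{Depth-based neighbors}\label{sec2}

Throughout, $u$ ranges over the unit sphere, $B_x(r)$ is the closed Euclidean ball with center $x$ and radius $r$, $B(r)=B_0(r)$, and $|K|$ is the volume of $K$.

\subsection{Statistical depth functions}

In the sense of Zuo and Serfling \cite{ZS}, a statistical depth function $D(y,P)$ is bounded and nonnegative, and has four properties: (P1) it is affine-invariant; (P2) it is maximal at the center of a centrally symmetric $P$; (P3) it is nonincreasing along rays from a deepest point; and (P4) it tends to zero as $\|y\|\to\infty$. With $Z,Z_1,Z_2,\dots$ i.i.d.\ $P$, the classical examples are
\begin{enumerate}
\item[(i)] the halfspace depth $D_H(y,P)=\inf_uP[u'Z\ge u'y]$ of Tukey \cite{Tukey};
\item[(ii)] the simplicial depth $D_S(y,P)=P[y\in\conv\{Z_1,\dots,Z_{d+1}\}]$ of Liu \cite{Liu};
\item[(iii)] the Mahalanobis depth $D_M(y,P)=1/(1+(y-\E Z)'\Sigma^{-1}(y-\E Z))$, where $\Sigma$ is the covariance matrix of $P$, inverted on its range if it is singular;
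\item[(iv)] the projection depth $D_{Pr}=D_{Pr,1/2}$ (see Zuo \cite{Zuo}), where
\[
D_{Pr,\alpha}(y,P)=\Bigl(1+\sup_u\frac{|u'y-\med(u'Z)|}{\sigma_\alpha(u,P)}\Bigr)^{-1}
\]
and $\sigma_\alpha(u,P)$ is the $\alpha$-quantile of $|u'Z-\med(u'Z)|$.
\end{enumerate}
Medians and quantiles are taken as midpoints of the corresponding intervals, and we set $0/0=0$ and $t/0=\infty$ for $t>0$.

The median absolute deviation (MAD) $\sigma_{1/2}(u,P)$ vanishes if a hyperplane orthogonal to $u$ carries more than half of the mass. To prevent this, put
\[
\Delta(P)=\sup\{P[H]: H\text{ is a hyperplane and }P[H]<1\},
\]
which is less than one (Lemma \ref{lemQ4}), and define the \emph{adjusted projection depth}
\begin{equation}\label{Dstar}
D_*(y,P)=D_{Pr,\alpha}(y,P),\qquad\text{with }\alpha=\frac{1+\Delta(P)}2 .
\end{equation}
Adjustments of this kind come from robust statistics, where they serve to maximize breakdown points. Tyler \cite{Tyler} and Gather and Hilker \cite{GH} shift the rank that defines the MAD, and Davies and Gather \cite{DG} use a level of the form $(1+\Delta)/2$ in one dimension. If $P$ gives no mass to hyperplanes, then $D_*(\cdot,P)=D_{Pr}(\cdot,P)$.

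\subsection{Depth-based neighborhoods}

Let $\mu_n$ be the empirical distribution of $X_1,\dots,X_n$. Let $\Px$ be the empirical distribution of the $2n$ points $X_i$ and $2x-X_i$, and let $P_x$ be the corresponding symmetrization of $\mu$. Following \cite{PVB}, we call $X_i$ a \emph{neighbor} of $x$ if $D(X_i,\Px)$ is at least the $k$th largest of the values $D(X_j,\Px)$, $j=1,\dots,n$. All tied observations are retained, so that $x$ has at least $k$ neighbors.

For $D_M$, $D_{Pr}$ and $D_*$, the depth $D(y,\Px)$ is, barring degeneracy, a decreasing function of a norm of $y-x$. This norm depends on $x$ and on the sample. For $D_H$, the neighborhoods are convex, but their shape changes with their size.

\section{Depth-based $k$NN classifiers}\label{sec3}

\subsection{Definition and basic properties}

Let $W_i(x)$ be the reciprocal of the number of neighbors of $x$ if $X_i$ is one of them, and zero otherwise. The depth-based $k$NN classifier is
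\[
\hat m^{(n)}_D(x)=\I[\hat\eta_n(x)>1/2],\qquad\text{with }\hat\eta_n(x)=\sum_{i=1}^nW_i(x)Y_i .
\]
It is affine-invariant by (P1). By Corollary 6.1 of \cite{DGL},
\begin{equation}\label{plug}
0\le L_n-\Lopt\le2\int|\hat\eta_n-\eta|\,d\mu ,
\end{equation}
and we prove consistency by showing that this integral tends to zero. In all that follows, $k=k_n$ is any sequence of positive integers such that
\begin{equation}\label{kn}
k_n\to\infty\qquad\text{and}\qquad k_n/n\to0 .
\end{equation}

\subsection{Consistency results}

Our main result makes no assumption on the distribution.

\begin{theorem}\label{main}
The adjusted projection depth $D_*$ satisfies \textup{(P1)--(P4)}. Under \eqref{kn}, the affine-invariant classifier $\hat m^{(n)}_{D_*}$ is strongly universally consistent: for every $d\ge1$ and every distribution of $(X,Y)$,
\[
L_n\to\Lopt\qquad\text{almost surely as }n\to\infty .
\]
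\end{theorem}

We deduce this from a general criterion. Let $\mathcal A$ be the smallest affine subspace with $\mu(\mathcal A)=1$. The \emph{condition number} of a norm is the ratio of its largest to its smallest value on the Euclidean unit sphere. The following property of the pair $(D,\mu)$ replaces the properties (Q1)--(Q3) used in \cite{PVB}.
\begin{enumerate}
\item[(Q4)] \emph{Bounded eccentricity}: for $\mu$-almost every $x$, the following holds almost surely. For all large $n$, there is a norm $\nu_{n,x}$ on $\mathcal A-x$ such that $D(y,\Px)$, $y\in\mathcal A$, is a strictly decreasing function of $\nu_{n,x}(y-x)$, and the condition numbers $\kappa_n(x)$ of these norms satisfy $\limsup_n\kappa_n(x)<\infty$.
\end{enumerate}
The norms are assumed to be measurable in $(x,X_1,\dots,X_n)$, as they are in our examples. They need not converge or depend continuously on $x$, and the bound need not be uniform in $x$.

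\begin{theorem}\label{general}
If \textup{(Q4)} and \eqref{kn} hold, then $\hat m^{(n)}_D$ is strongly consistent, whatever $\eta$ may be.
\end{theorem}

\begin{corollary}\label{cor}
Under \eqref{kn}, and for arbitrary $\eta$, the classifier $\hat m^{(n)}_D$ is strongly consistent
\textup{(i)} for $D=D_M$, if $\E\|X\|^2<\infty$; and
\textup{(ii)} for $D=D_{Pr}$, if every hyperplane has $\mu$-probability less than $1/2$, in particular if $X$ has a density.
\end{corollary}

Halfspace depth neighborhoods may become arbitrarily elongated, so that Theorem \ref{general} does not apply to them. We use a maximal inequality instead.

\begin{theorem}\label{half}
Assume that $X$ has a density $f$, and that $\mu$-almost every point has a neighborhood on which $f^p$ is integrable for some $p>d+1$. Then, under \eqref{kn}, the classifier $\hat m^{(n)}_{D_H}$ is consistent, whatever $\eta$ may be.
\end{theorem}

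A function is bounded near each of its continuity points. Theorem \ref{half} therefore contains the halfspace case of Theorem 3.1 in \cite{PVB}. It also covers all bounded class densities, including those that are continuous nowhere.

\section{Counterexamples}\label{sec4}

The adjustment in \eqref{Dstar} cannot be omitted, and $D_*$ cannot be replaced by the halfspace or the simplicial depth.

\begin{theorem}\label{atom}
For every $d\ge2$, there is a distribution with $\Lopt=0$ under which, for $D\in\{D_H,D_S,D_{Pr}\}$ and every sequence satisfying \eqref{kn}, $\liminf_nL_n\ge1/(4d+4)$ almost surely.
\end{theorem}

That example has a heavy atom, which keeps the neighborhoods from shrinking. The halfspace depth can also fail when they do shrink. Recall condition (i) of Stone's theorem (\cite{DGL}, Theorem 6.3): there is a constant $C$ such that, for all $n$ and all measurable $g\ge0$,
\begin{equation}\label{stone}
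\E\Bigl[\sum_{i=1}^nW_i(X)g(X_i)\Bigr]\le C\,\E[g(X)] .
\end{equation}

\begin{theorem}\label{cantor}
Let $d=2$ and $D=D_H$. For every sequence satisfying \eqref{kn}, there is a distribution such that $\mu$ gives no mass to any line, $\Lopt=0$, and $\limsup_n\E[L_n]\ge1/2$. For this distribution, \eqref{stone} holds for no constant $C$.
\end{theorem}

By Corollary \ref{cor}, the projection depth classifier is strongly consistent under the same distribution.

\section{Final comments}\label{sec5}

The question raised in \cite{PVB} thus has a positive answer as far as universal consistency is concerned, while Stone's condition fails for the halfspace depth. For $D_*$, we do not establish \eqref{stone} itself. Lemma \ref{lemcone} gives it once the points $x$ with large $\kappa_n(x)$ are discarded, and this is enough.

We have not been able to decide whether the halfspace depth classifier is consistent under \emph{every} density, and we do not claim that the exponent $d+1$ in Theorem \ref{half} is optimal. For the simplicial depth, our only result is the negative one in Theorem \ref{atom}.

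\appendix
\section{Appendix: Proofs}

We use the following standard facts.

\emph{McDiarmid's inequality} \cite{McD}. If a function $F$ of independent variables changes by at most $c_i$ when its $i$th argument is changed, then $P[F\ge\E F+t]\le\exp(-2t^2/\sum_ic_i^2)$.

\emph{Vapnik--Chervonenkis (VC) bounds.} On a class of sets of finite VC dimension $v$, we have $\sup_A|\mu_n(A)-\mu(A)|\to0$ almost surely, and also in probability uniformly in $\mu$ (\cite{DGL}, Chapters 12--13). Moreover (\cite{BBL}, Theorem 5.1),
\begin{equation}\label{vc}
P\bigl[\mu(A)-\mu_n(A)>t\sqrt{\mu(A)}\text{ for some }A\bigr]\le4(2n+1)^ve^{-nt^2/4}.
\end{equation}

We write $S=(X_1,\dots,X_n)$ and count observations with multiplicity. The suprema and infima below are universally measurable.

\subsection*{Neighborhoods defined by norms}

Fix $\kappa\ge1$, and let $\mathcal N_\kappa$ be the set of norms $\nu$ with $\|h\|\le\nu(h)\le\kappa\|h\|$. Cover $\R^d$ by polyhedral cones $C_1,\dots,C_\gamma$ with vertex $0$, so narrow that two unit vectors in the same cone are less than $1/\kappa$ apart. Put
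\[
C_l(y,r)=\{y+h:h\in C_l,\ 0<\|h\|\le r\},
\]
and let $U_S(y)$ be the union of those sets $C_l(y,r)$ that contain fewer than $2k$ observations. The first lemma is Stone's cone argument \cite{Stone}, in a form that is uniform over $\mathcal N_\kappa$.

\begin{lemma}\label{lemcone}
\textup{(i)} If $x\ne y$, $\nu\in\mathcal N_\kappa$, and fewer than $2k$ observations satisfy $\nu(X_i-x)<\nu(y-x)$, then $x\in U_S(y)$.

\textup{(ii)} $\E[\mu(U_S(X_i))\mid X_i]\le2\gamma k/n$.

\textup{(iii)} There is a constant $c=c(d,\kappa)$ such that, for $n\ge2$ and with $a_n=c(\log n)/n$, we have $\sup_y\mu(U_S(y))\le ka_n$ for all $S$ in a set $\mathcal E_n$ of probability at least $1-n^{-2}$.
\end{lemma}

\begin{proof}
(i) Choose $l$ with $x-y\in C_l$, and let $z\in C_l(y,\|x-y\|)$. Write $x-y=av$ and $z-y=bw$, with unit vectors $v,w\in C_l$ and $0<b\le a$. Since $\nu(v-w)<1\le\nu(v)$,
\[
\nu(x-z)\le(a-b)\nu(v)+b\,\nu(v-w)<a\,\nu(v)=\nu(x-y).
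\]
Hence $C_l(y,\|x-y\|)$ contains fewer than $2k$ observations, and it contains $x$.

(ii) Condition on $X_i=y$, and let $X_0$ be an independent copy of $X$. Fix $l$, and consider the $n$ exchangeable points $X_j$, $0\le j\le n$, $j\ne i$. Call $X_j$ marked if it belongs to $C_l(y,\|X_j-y\|)$ and this set contains fewer than $2k$ of the other points. The set attached to a farthest marked point contains all the marked points, so at most $2k$ points are marked. Thus $X_0$ is marked with probability at most $2k/n$. Summing over $l$ gives the bound.

(iii) The sets $C_l(y,r)$ form a VC class. By \eqref{vc}, for a suitable constant $c_0$ and with probability at least $1-n^{-2}$, all of them satisfy $\mu(A)\le2\mu_n(A)+c_0(\log n)/n$. As they increase with $r$, this gives $\mu(U_S(y))\le\gamma(4k+c_0\log n)/n$.
\end{proof}

The next lemma bounds the weight that the neighbors can give to a small set. To obtain a quantity that is stable under changes of the sample, we maximize over all norms and penalize balls that contain too many observations. For a Borel set $\Omega$, define
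\begin{align*}
\psi_S(x,\nu,r)={}&\min\Bigl(1,\frac{\#\{i:X_i\in\Omega,\ \nu(X_i-x)\le r\}}k\Bigr)
-\frac{(\#\{i:\nu(X_i-x)<r\}-k)_+}k,\\
\Phi_S(x)={}&\sup_{\nu\in\mathcal N_\kappa,\ r\ge0}\psi_S(x,\nu,r)\in[0,1].
\end{align*}
Let $\bar\mu$ be the nonatomic part of $\mu$, and put $F(S)=\int\Phi_S\,d\bar\mu$.

\begin{lemma}\label{lemconc}
Almost surely, $\limsup_nF(S)\le2\gamma\mu(\Omega)$.
\end{lemma}

\begin{proof}
If $\psi_S(x,\nu,r)>0$, then the open $\nu$-ball of radius $r$ about $x$ contains fewer than $2k$ observations. By Lemma \ref{lemcone}(i),
\begin{equation}\label{inU}
x\in U_S(y)\quad\text{for every }y\ne x\text{ with }\nu(y-x)\le r .
\end{equation}
Therefore $\Phi_S(x)\le k^{-1}\sum_i\I[X_i\in\Omega]\,\I[x\in U_S(X_i)]$ for $\bar\mu$-almost every $x$. Lemma \ref{lemcone}(ii) then gives $\E F\le2\gamma\mu(\Omega)$.

Let $S'=(X_1',\dots,X_n')$ differ from $S$ exactly at the indices in $I$. When $S$ is replaced by $S'$, the value $\psi_S(x,\nu,r)$ decreases by at most
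\[
\frac1k\sum_{i\in I}\bigl(\I[\nu(X_i-x)\le r]+\I[\nu(X_i'-x)\le r]\bigr).
\]
We may restrict the supremum defining $\Phi_S(x)$ to pairs with $\psi_S>0$, since otherwise $\Phi_S(x)=0\le\Phi_{S'}(x)$. By \eqref{inU}, for $\bar\mu$-almost every $x$,
\[
\Phi_S(x)-\Phi_{S'}(x)\le\frac1k\sum_{i\in I}\bigl(\I[x\in U_S(X_i)]+\I[x\in U_S(X_i')]\bigr).
\]
By Lemma \ref{lemcone}(iii), $F$ is thus $2a_n$-Lipschitz on $\mathcal E_n$ for the Hamming distance $d_H$. As in Combes \cite{Combes}, we extend it by
\[
\tilde F(S)=\min\Bigl(1,\ \inf_{S'\in\mathcal E_n}\{F(S')+2a_nd_H(S,S')\}\Bigr).
\]
This function is $2a_n$-Lipschitz everywhere and equals $F$ on $\mathcal E_n$, so that $\E\tilde F\le\E F+n^{-2}$. McDiarmid's inequality gives
\[
P[F\ge2\gamma\mu(\Omega)+n^{-2}+t]\le n^{-2}+\exp\{-t^2/(2na_n^2)\},
\]
which is summable in $n$ for each $t>0$. The Borel--Cantelli lemma completes the proof.
\end{proof}

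\begin{proof}[Proof of Theorem \ref{general}]
We identify $\mathcal A$ with a Euclidean space. If $x$ is an atom of $\mu$, then almost surely, for large $n$, at least $k$ observations equal $x$. By (Q4), these are exactly the neighbors of $x$, so that $\hat\eta_n(x)\to\eta(x)$. By \eqref{plug} and dominated convergence, it remains to show that $\int|\hat\eta_n-\eta|\,d\bar\mu\to0$ almost surely.

For an integer $\kappa$, let $G_n$ be the set of $x$ at which $\nu_{n,x}$ exists and $\kappa_n(x)\le\kappa$. By (Q4), Fubini's theorem and Fatou's lemma, $\lim_{\kappa\to\infty}\limsup_n\mu(G_n^c)=0$ almost surely. We may therefore fix $\kappa$ and integrate over $G_n$ only. There, after rescaling, $\nu_{n,x}\in\mathcal N_\kappa$. We have $\int_{G_n}|\hat\eta_n-\eta|\,d\bar\mu\le T_1+T_2$, with
\[
T_1=\int_{G_n}\Bigl|\sum_iW_i(x)(Y_i-\eta(X_i))\Bigr|\,\bar\mu(dx),\qquad
T_2=\int_{G_n}\sum_iW_i(x)|\eta(X_i)-\eta(x)|\,\bar\mu(dx).
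\]

Given $S$, the labels are independent and the weights are fixed, with $\sum_iW_i^2\le1/k$. Hence $\E[T_1\mid S]\le k^{-1/2}$. Changing $Y_i$ changes $T_1$ by at most $c_i=\int_{G_n}W_i\,d\bar\mu$. Clearly $\sum_ic_i\le1$, and Lemma \ref{lemcone} gives $c_i\le\mu(U_S(X_i))/k\le a_n$ on $\mathcal E_n$. McDiarmid's inequality, applied given $S$, yields
\[
P[T_1\ge k^{-1/2}+t]\le n^{-2}+\exp(-2t^2/a_n).
\]
So $T_1\to0$ almost surely.

Turning to $T_2$, fix $\eps>0$. By Lusin's theorem, there is a set $\Omega$ with $\mu(\Omega)\le\eps$ whose complement is compact and on whose complement $\eta$ is continuous, with modulus of continuity $\omega$. Let $r_n(x)$ be the $k$th smallest of the distances $\|X_i-x\|$. Since $k/n\to0$, we have $r_n(x)\to0$ almost surely for every $x$ in the support of $\mu$.

For $x\in G_n$, the neighbors are the observations with $\nu_{n,x}(X_i-x)\le r$, where $r$ is the $k$th smallest of these values. Since $r\le\kappa r_n(x)$, they lie in $B_x(\kappa r_n(x))$. The penalty in $\psi_S(x,\nu_{n,x},r)$ is zero, so that $\sum_iW_i(x)\I[X_i\in\Omega]\le\Phi_S(x)$. Consequently,
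\[
T_2\le\mu(\Omega)+F(S)+\int\omega(\kappa r_n(x))\,\mu(dx).
\]
Lemma \ref{lemconc} gives $\limsup_nT_2\le(1+2\gamma)\eps$ almost surely, and $\eps$ is arbitrary.
\end{proof}

Theorem \ref{main} and Corollary \ref{cor} follow from Theorem \ref{general} and the next lemma.

\begin{lemma}\label{lemQ4}
We have $\Delta(P)<1$ for every $P$, and $D_*$ satisfies \textup{(P1)--(P4)}. Property \textup{(Q4)} holds for $D_*$ and every $\mu$. It also holds in the two cases of Corollary \ref{cor}.
\end{lemma}

\begin{proof}
If $P$ is carried by an affine subspace, then $\Delta(P)$ and the depths of the points of that subspace can be computed within it. The case of a point mass is trivial. Suppose then that $P$ is not carried by a hyperplane. A sequence of hyperplanes $H_j$ with $P[H_j]\to1$ would, by tightness, have a subsequence converging to a hyperplane $H$, and Fatou's lemma would give $P[H]=1$. Hence $\Delta(P)<1$. The same compactness argument shows that, for every $x$,
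\begin{equation}\label{slab}
\lim_{a\downarrow0}\ \sup_uP[|u'(Z-x)|\le a]=\max_uP[u'(Z-x)=0].
\end{equation}

Property (P1) holds because $\Delta$ is affine-invariant. At a center of symmetry, $D_*$ equals one, which gives (P2). The supremum in the definition of $D_*$ is convex in $y$, which gives (P3). Finally, $\med(u'Z)$ and $\sigma_\alpha(u,P)$ are bounded in $u$ because $\alpha<1$, which gives (P4).

To prove (Q4), we may assume that $\mathcal A=\R^d$. Fix $x$. As $P_x\ge\mu/2$, the measure $P_x$ is not carried by a hyperplane. Almost surely, $\Px\to P_x$ uniformly over slabs, hyperplanes and balls. Hence $\Delta(\Px)\to\Delta(P_x)$, and the quantile level $\alpha_n$ used by $D_*(\cdot,\Px)$ tends to $\alpha=(1+\Delta(P_x))/2$. Since $\Delta(P_x)<\alpha<1$, \eqref{slab} provides $0<a<b<\infty$ such that
\[
\sup_uP_x[\{z:|u'(z-x)|\le a\}]<\alpha<P_x[B_x(b)].
\]
For large $n$, these inequalities also hold for $\Px$ and $\alpha_n$. The projected medians of $\Px$ are $u'x$, so that $a\le\sigma_{\alpha_n}(u,\Px)\le b$ for all $u$. Thus $D_*(y,\Px)=1/(1+\nu_{n,x}(y-x))$, where
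\[
\nu_{n,x}(h)=\sup_u\frac{|u'h|}{\sigma_{\alpha_n}(u,\Px)}
\]
is a norm with condition number at most $b/a$.

For $D_{Pr}$, the same argument applies with $\alpha_n=\alpha=1/2$, because $P_x$ and $\mu$ agree on hyperplanes through $x$. For $D_M$, the measure $\Px$ has mean $x$ and covariance matrix $n^{-1}\sum_i(X_i-x)(X_i-x)'$. This converges almost surely to the positive definite matrix $\E[(X-x)(X-x)']$.
\end{proof}

\subsection*{Halfspace depth neighborhoods}

Directly from the definition, for $y\ne x$,
\begin{equation}\label{rank}
1-2D_H(y,\Px)=\max_u\mu_n\{z:|u'(z-x)|<|u'(y-x)|\}.
\end{equation}
For $1\le m\le n$, let $q_m(x,u)$ be the $m$th smallest of the numbers $|u'(X_i-x)|$, and put
\[
K_m(x)=\{h:|u'h|\le q_m(x,u)\text{ for all }u\}.
\]
These sets are compact, convex, symmetric and increasing in $m$, and the sets $x+K_m(x)$ are the depth regions. Since $|q_m(x,u)-q_m(z,u)|\le|u'(x-z)|$, for $0<\delta<1$ we have
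\begin{equation}\label{engulf}
z\in x+(1-\delta)K_m(x)\quad\Longrightarrow\quad\delta K_m(x)\subset K_m(z)\subset2K_m(x).
\end{equation}
This resembles the overlap property of Macbeath regions (Ewald, Larman and Rogers \cite{ELR}). It leads to a maximal inequality whose constant does not depend on the sample. Define
\[
M_Sg(x)=\max_{m:\,|K_m(x)|>0}\frac1{|K_m(x)|}\int_{x+K_m(x)}|g| ,
\]
with the maximum of the empty set equal to zero.

\begin{lemma}\label{lemmax}
For $p>d+1$, there is a constant $C=C(d,p)$ such that $|\{M_Sg>t\}|\le Ct^{-p}\|g\|_p^p$ for all $S$, all $g\in L^p$ and all $t>0$.
\end{lemma}

\begin{proof}
We first treat shrunken regions by a Vitali argument. Let $g\ge0$ be integrable. Call the set $x+(1-\delta)K_m(x)$ heavy if the integral of $g$ over it exceeds $t|K_m(x)|$. For $m=n,n-1,\dots,1$ in turn, select a maximal family of heavy sets of index $m$ that are disjoint from each other and from the sets already selected. Heavy sets have positive volume, so the selection is countable.

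Every heavy set, with center $x'$ and index $m'$, meets a selected set with center $x$ and index $m\ge m'$, at some point $z$. By \eqref{engulf},
\[
\delta K_{m'}(x')\subset K_{m'}(z)\subset K_m(z)\subset2K_m(x),
\]
and hence $x'\in x+(3/\delta)K_m(x)$. Summing over the selected sets, we find that the centers of heavy sets form a set of volume at most
\begin{equation}\label{weak}
(3/\delta)^d\,t^{-1}\|g\|_1 .
\end{equation}

Now let $0\le g\in L^p$. Choose $\theta\in(0,1)$ with $(1-\theta)(p-1)>d+\theta$, and put $t_j=t2^{(1-\theta)j}$ for $j\ge1$. Apply \eqref{weak} to the function $g\I[g>t_j]$, whose integral is at most $t_j^{1-p}\|g\|_p^p$, with $\delta=2^{-j}$ and threshold $t2^{-\theta j}$. The resulting exceptional sets have total volume at most
\[
3^dt^{-p}\|g\|_p^p\sum_{j\ge1}2^{j(d+\theta-(1-\theta)(p-1))},
\]
and the series converges. Let $x$ lie outside these sets, and let $K=K_m(x)$ have positive volume. Up to a null set, $K$ is the union of the shells $(1-2^{-j})K\setminus(1-2^{1-j})K$, whose volumes are at most $d2^{-j}|K|$. Splitting $g$ at height $t_j$ on the $j$th shell gives
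\[
\int_{x+K}g\le\sum_{j\ge1}\bigl(t_jd2^{-j}+t2^{-\theta j}\bigr)|K|=\frac{d+1}{2^\theta-1}\,t|K| .
\]
Rescaling $t$ proves the lemma.
\end{proof}

Put $g_0=(1-\eta)f$ and $g_1=\eta f$. We call a set $K$ of positive volume \emph{$\eps$-typical at $x$} if $f(x)>0$ and
\[
\int_{x+K}\bigl(|g_0-g_0(x)|+|g_1-g_1(x)|\bigr)\le\eps f(x)|K| .
\]
Both $|f-f(x)|$ and $f|\eta-\eta(x)|=|(1-\eta(x))g_1-\eta(x)g_0|$ are bounded by the integrand. Hence, if $\eps\le1/2$, such a set satisfies, for every Borel set $A\subset K$,
\begin{equation}\label{typ}
\frac{\mu(x+A)}{\mu(x+K)}\ge\frac{|A|/|K|-\eps}{1+\eps}
\qquad\text{and}\qquad
\E\bigl[|\eta(X)-\eta(x)|\bigm|X\in x+K\bigr]\le2\eps .
\end{equation}
Let $V_S(\eps,r)$ be the set of $x$ for which some $K_m(x)\subset B(r)$ of positive volume is not $\eps$-typical at $x$. Write $K_m^\circ(x)$ for the interior of $K_m(x)$. It consists of the points $h$ with $|u'h|<q_m(x,u)$ for all $u$.

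\begin{lemma}\label{lemtyp}
Let the assumptions of Theorem \ref{half} hold.

\textup{(i)} For each $\eps>0$, $\sup_{n,S}\mu(V_S(\eps,r))\to0$ as $r\to0$.

\textup{(ii)} For each $x$ in the support of $\mu$ and each $r>0$, there is $r'>0$ such that, almost surely for large $n$, some $m$ satisfies $B(r')\subset K_m^\circ(x)$ and $K_m(x)\subset B(r)$.
\end{lemma}

\begin{proof}
(i) Up to a $\mu$-null set, the space is covered by countably many balls $O'$, each contained in a larger concentric ball $O$ on which $f\in L^p$ for some $p>d+1$. Fix such a pair, and let $g$ be $g_0\I_O$ or $g_1\I_O$. Let $\varphi$ be continuous with compact support, with modulus of continuity $\omega$. If $K=K_m(x)\subset B(r)$ has positive volume, then
\[
\frac1{|K|}\int_{x+K}|g-g(x)|\le M_S(g-\varphi)(x)+|g-\varphi|(x)+\omega(r).
\]
We can make $\|g-\varphi\|_p$ arbitrarily small. By Lemma \ref{lemmax}, for each $t>0$, the set of $x\in O'$ where the left side exceeds $t$ for some such $K$ has a volume that tends to zero with $r$, uniformly in $n$ and $S$. For small $r$, we also have $x+K\subset O$. The claim follows, since $\mu$ is absolutely continuous and $\mu\{f\le t\}\to0$ as $t\to0$.

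(ii) Let $2\tau=\mu(B_x(r))$ and $m=\lceil\tau n\rceil$. By \eqref{slab}, there is $r'>0$ with $\sup_u\mu\{z:|u'(z-x)|\le r'\}<\tau$. By uniform convergence over slabs, almost surely for large $n$, we have $r'<q_m(x,u)\le r$ for all $u$.
\end{proof}

The regions $K_m(x)$ depend on the very observations that vote, and $k$ may grow arbitrarily slowly. We handle this by exposing the sample from the outside in. Fix $x$ and drop it from the notation. Put $Z_i=X_i-x$,
\[
I_m=\{i:Z_i\in K_m^\circ\}\qquad\text{and}\qquad m(j)=\max\{m\le n:\#I_m\le j\}.
\]
The index $m(j)$ is well defined because $I_1=\emptyset$.

\begin{lemma}\label{lemstop}
Assume that $X$ has a density.

\textup{(i)} Almost surely, whenever $\#I_m\ge k$, all neighbors of $x$ have their index in $I_m$.

\textup{(ii)} If $Z_i$ is interior to $\conv\{\pm Z_l:l\in I_{m+1}\}$, then $i\in I_m$.

\textup{(iii)} Given $m(j)=m$, $I_m=I\ne\emptyset$ and $(X_i)_{i\notin I}$, the set $K_m$ is nonrandom, and the $X_i$, $i\in I$, are i.i.d.\ with law $\mu$ conditioned on $x+K_m^\circ$.
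\end{lemma}

\begin{proof}
(i) We have $i\in I_m$ if and only if $\max_u\#\{l:|u'Z_l|\le|u'Z_i|\}<m$. By \eqref{rank}, it suffices to show that this maximum exceeds $\max_u\#\{l:|u'Z_l|<|u'Z_i|\}$ by exactly one, for then $I_m$ is an upper level set of the depth. It exceeds it by at least one, because of the index $l=i$.

Conversely, almost surely any $d$ of the $Z_l$ are linearly independent, and no $d+1$ points $\pm Z_l$ with distinct indices lie on a hyperplane. So for every $u$, the vectors $Z_l$ with $|u'Z_l|=|u'Z_i|$ are linearly independent. We can then perturb $u$ so as to increase $|u'Z_i|$ while keeping the other tied values fixed. After a small perturbation and normalization, every $l\ne i$ that satisfied the weak inequality satisfies the strict one.

(ii) For each $u$, some $l\in I_{m+1}$ has $|u'Z_i|<|u'Z_l|<q_{m+1}(u)$. This forces $|u'Z_l|\le q_m(u)$, and so $|u'Z_i|<q_m(u)$.

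(iii) Mark with a tilde the objects computed after replacing $Z_i$ by $0$ for all $i\in I$. They depend only on $(X_i)_{i\notin I}$. If some entries of a list lie strictly below its $m$th order statistic, and are changed so that they remain strictly below it, then the order statistics of rank at least $m$ do not change. Applying this for each $u$, we see that
\[
\{m(j)=m,\ I_m=I\}=\{\tilde m(j)=m,\ \tilde I_m=I\}\cap\{Z_i\in\tilde K_m^\circ\text{ for all }i\in I\}.
\]
Indeed, on either side we have $K_{m'}=\tilde K_{m'}$ and $I_{m'}=\tilde I_{m'}$ for all $m'\ge m$. The claim follows from the independence of the observations.
\end{proof}

\begin{proof}[Proof of Theorem \ref{half}]
As before, $\E|\sum_iW_i(x)(Y_i-\eta(X_i))|\le k^{-1/2}$. By \eqref{plug}, it suffices to show that $\int\E[b_n(x)]\,\mu(dx)\to0$, where
\[
b_n(x)=\sum_iW_i(x)|\eta(X_i)-\eta(x)|\le1 .
\]

We start with a geometric remark. Let $e_1,\dots,e_d$ be the standard basis. Choose $\delta=\delta(d)<1/2$ so small that $A_0=B(\delta)$ is interior to $\conv\{\pm z_1,\dots,\pm z_d\}$ whenever $z_l\in A_l=B_{e_l/2}(\delta)$ for $l=1,\dots,d$. Put $c=(\delta/\sqrt d)^d/3$, and let $\eps\le c$. Suppose that a symmetric convex body $K$ is $\eps$-typical at $x$, and draw $j$ independent points from the law of $X-x$ given $X-x\in K$.

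By John's theorem, some linear image of $K$ lies between $B(1)$ and $B(\sqrt d)$. By \eqref{typ}, the preimage of each $A_l$ then has probability at least $c$. By Chernoff's bound, except with probability $(d+1)e^{-cj/8}$, each of these $d+1$ sets receives at least $cj/2$ points. In that case, at least $cj/2$ of the $j$ points are interior to the convex hull of the points and their negatives.

Now fix $r>0$ and $x$ in the support of $\mu$, and put $J=\lceil2k/c\rceil$. Let $\mathcal G_n(x)$ be the event that $x\notin V_S(\eps,r)$ and that there are $m_1<m_2$ with
\[
J<\#I_{m_1}<\#I_{m_2}\qquad\text{and}\qquad K_{m_2}\subset B(r).
\]
Such indices exist almost surely for large $n$. To see this, apply Lemma \ref{lemtyp}(ii) with $r$ to obtain $r'$ and $m_2$. Apply it again, with a radius $r_1<r'$ such that $\mu(B_x(r_1))<\mu(B_x(r'))$, to obtain $m_1$. The inequalities then follow from the law of large numbers and $J=o(n)$. Hence
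\begin{equation}\label{good}
\limsup_n\int P[\mathcal G_n(x)^c]\,\mu(dx)\le\sup_{n,S}\mu(V_S(\eps,r)).
\end{equation}

Put $m^*=m(J)$. Suppose that $\mathcal G_n(x)$ occurs and that $\#I_{m^*}<k$. Then $m^*<m_1$, so that $j=\#I_{m^*+1}$ satisfies $J<j\le\#I_{m_1}$. It follows that $m(j)<m_2$ and $I_{m(j)}=I_{m^*+1}$. In particular, $K_{m(j)}$ is $\eps$-typical and its interior contains exactly $j$ of the $Z_i$. By Lemma \ref{lemstop}(ii), fewer than $k\le cj/2$ of these points are interior to their symmetric convex hull. Lemma \ref{lemstop}(iii), the geometric remark and a union bound over $j$ give
\[
P[\mathcal G_n(x),\ \#I_{m^*}<k]\le(d+1)\sum_{j>J}e^{-cj/8}\to0 .
\]

If instead $\mathcal G_n(x)$ occurs and $\#I_{m^*}\ge k$, then $K_{m^*}$ is $\eps$-typical, and Lemma \ref{lemstop}(i) gives
\[
b_n(x)\le\I[K_{m^*}\text{ is $\eps$-typical at }x]\ \frac1k\sum_{i\in I_{m^*}}|\eta(X_i)-\eta(x)| .
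\]
By Lemma \ref{lemstop}(iii) and \eqref{typ}, the right side has expectation at most $2\eps J/k\le2\eps(2/c+1)$. Together with \eqref{good}, this yields
\[
\limsup_n\int\E[b_n(x)]\,\mu(dx)\le2\eps(2/c+1)+\sup_{n,S}\mu(V_S(\eps,r)).
\]
We conclude by letting $r\to0$, using Lemma \ref{lemtyp}(i), and then $\eps\to0$.
\end{proof}

\subsection*{The counterexamples}

\begin{proof}[Proof of Theorem \ref{atom}]
Let $w=1-1/(4d+4)$. With probability $w$, let $(X,Y)=(0,0)$. Otherwise, let $X$ be uniform on $B(1)$ and $Y=1$. Then $\Lopt=0$. Let $w_n\to w$ be the proportion of observations at the origin.

Fix $x\ne0$. Almost surely, no nonzero observation lies on the line $\ell$ through $0$ and $x$. The measure $\Px$ puts mass $w_n/2$ at $0$ and mass $w_n$ on $\ell$. For $D\in\{D_H,D_S\}$ and $y\notin\ell$, we therefore have
\[
D(0,\Px)\ge w_n/2\qquad\text{and}\qquad D(y,\Px)\le(d+1)(1-w_n)\to1/4 .
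\]
The second bound holds because some halfspace containing $y$ misses $\ell$, and because a simplex containing $y$ has a vertex off $\ell$. For $D_{Pr}$, once $w_n>1/2$, the MAD in direction $u$ equals $|u'x|$. Hence $D_{Pr}(0,\Px)=1/2$, while $D_{Pr}(y,\Px)=0$ for $y\notin\ell$.

In all three cases, for large $n$ not depending on $x$, the neighbors of almost every $x\ne0$ are exactly the observations at the origin. These points are misclassified, so that $L_n\ge1-w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cantor}]
We place small masses far away so that, at a prescribed scale, the halfspace depth imitates a distance with poor covering properties. We then use a Cantor-type construction modeled on that of Preiss \cite{Preiss}, whose relevance to $k$NN rules was shown by C\'erou and Guyader \cite{CG}.

\emph{The distance.} For an integer $N\ge2$, put $\theta=1/(2N)$,
\[
v_i=(-i-\tfrac12,\,1)'\quad(0\le i\le N),\qquad p_i=\theta^{2i}(1,i)'\quad(1\le i\le N),
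\]
and
\[
\rho(h)=\max_{0\le i\le N}\theta^i\min(1,\theta^{-2i}|v_i'h|).
\]
We have $v_l'p_i=\theta^{2i}(i-l-\frac12)$. In $\rho(p_i)$, the term of index $i$ equals $\theta^i/2$ and the others are at most $N\theta^{i+1}=\theta^i/2$. Thus $\rho(p_i)=\theta^i/2$. For $i<j$, we have $v_i'(p_j-p_i)>\theta^{2i}/2$, so that $\rho(p_j-p_i)>\max(\rho(p_i),\rho(p_j))$. If $\|h\|=3$, then $\max(|v_0'h|,|v_1'h|)\ge1$, so that $\rho(h)\ge\theta>\rho(p_i)$.

Note that $\|p_i\|\le1/8$. By continuity, there are $\zeta\in(0,1/8)$ and $\delta>0$ such that the discs $B(\zeta)$ and $B_{p_i}(\zeta)$ are pairwise disjoint and, for each $i$,
\begin{equation}\label{gap}
\rho(h)\ge\rho(h')+11\delta\quad\text{if }h'\in B_{-p_i}(2\zeta)\text{ and either }\|h\|=3\text{ or }h\in\bigcup_{j\ne i}B_{p_j-p_i}(2\zeta).
\end{equation}

\emph{Imitating the distance.} Let $w_i$ be a unit vector orthogonal to $v_i$. For $s\in(0,1]$ and $R>0$, put
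\[
\Gamma_i=\{(R+a)w_i+bv_i/\|v_i\|^2:|a|,|b|\le s\theta^{2i}\},\qquad
\sigma=\sum_{i=0}^N\theta^i\Unif(\Gamma_i).
\]
The total mass of $\sigma$ is at most $2$. We claim that, for $R$ large depending only on $N$ and $\delta$,
\begin{equation}\label{imit}
\Bigl|\sup_u\sigma\{z:|u'(z-x)|<s|u'h|\}-\rho(h)\Bigr|\le\delta
\qquad\text{if }\|x\|\le1\text{ and }\|h\|\le3 .
\end{equation}
Indeed, if the strip in \eqref{imit} meets $\Gamma_i$, then $u=\pm v_i/\|v_i\|+O(1/R)$. For large $R$, it therefore meets no other $\Gamma_j$. For each $a$, it cuts out an interval of values of $b$ with half-length
\[
s|u'h|\,\|v_i\|^2/|u'v_i|=s\bigl(|v_i'h|+O(1/R)\bigr).
\]
So its mass is at most the $i$th term of $\rho(h)$, up to $O(1/R)$. When the middle line of the strip passes through $Rw_i$, these intervals have centers of order $s/R$, and the bound is attained up to $O(1/R)$. This proves \eqref{imit}.

\emph{The distribution.} We construct $\mu=\mu^{(0)}+\mu^{(1)}$, where $\mu^{(j)}$ has mass $1/2$ and carries the label $j$. The measure $\mu^{(0)}$ gives equal mass to the discs of each of a sequence of nested finite families $\mathcal B_t$. The measure $\mu^{(1)}$ is $\sum_{t\ge0}\lambda_t$, where $\lambda_0$ is the multiple of $\Unif(B(1))$ that brings the total mass to $1/2$. Start from $\mathcal B_0=\{B(1)\}$ and $\beta_1=1/2$. At stage $t\ge1$, make the following choices in order.
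\begin{enumerate}
\item Put $\eps=\beta_t/6$, take $N\ge8/\eps$, and let $\zeta,\delta,R$ be as above. Put $\beta_{t+1}=\min(\beta_t/2,\eps\delta)$.
\item Take $n=n_t>n_{t-1}$ so large that two things hold. First, whatever $\mu$ is, $|\mu_n-\mu|\le\eps\delta$ on all strips with probability at least $1-1/t$. Second, some multiple $M$ of $\#\mathcal B_{t-1}$ satisfies
\[
2k_n/n\le\eps/M\le4k_n/n\qquad\text{and}\qquad M\ge\max(t,2/(\eps\delta)).
\]
\item Choose $M$ points $y$, no three collinear, with equally many in the interior of each disc of $\mathcal B_{t-1}$.
\item Take $s\le1$ so small that the discs $B_y(4s)$ are disjoint and lie within the discs of $\mathcal B_{t-1}$, and that no strip of half-width $3s$ meets three of them. Require also that $\Unif(B(1))+\lambda_1+\dots+\lambda_{t-1}$ give mass at most $\eps\delta$ to every such strip, and at most $1/t$ to $\bigcup_yB_y(4s)$. This is possible because that measure has bounded density and bounded support.
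\item Let $\mathcal B_t$ consist of the $MN$ discs $B_{y+sp_i}(s\zeta)$, and put
\[
\lambda_t=\eps\sigma+\frac\eps M\sum_y\Unif(B_y(s\zeta)).
\]
\end{enumerate}
The mass of $\lambda_t$ is at most $\beta_t/2$. So $\sum_{t'\ge t}\lambda_{t'}$ has mass at most $\beta_t$, and $\lambda_0$ is well defined. The measure $\mu^{(1)}$ is absolutely continuous, while the support of $\mu^{(0)}$ has zero area. Hence $\Lopt=0$. At each stage, a line has $\mu^{(0)}$-mass at most $1/M\le1/t$, so lines are $\mu$-null.

\emph{The error.} Consider stage $t$, with $n=n_t$ and $k=k_n$. A strip of half-width at most $3s$ receives mass at most $\eps\delta$ from each of three sources: the measure $\lambda_0+\dots+\lambda_{t-1}$; the measure $\sum_{t'>t}\lambda_{t'}$; and the measure $\mu^{(0)}+\lambda_t-\eps\sigma$, which gives mass at most $1/M$ to each $B_y(4s)$. By \eqref{rank}, \eqref{imit} and step 2, with probability at least $1-1/t$,
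\[
|1-2D_H(x+sh,\Px)-\eps\rho(h)|\le5\eps\delta\qquad\text{whenever }\|x\|\le1\text{ and }0<\|h\|\le3 .
\]
Let $x\in B_{y+sp_i}(s\zeta)$. On this event, \eqref{gap} shows that every point of $B_y(s\zeta)$ is strictly deeper than every point of the discs $B_{y+sp_j}(s\zeta)$, $j\ne i$, and than every point at distance $3s$ from $x$. By monotonicity along rays, it is also strictly deeper than all points farther from $x$.

The number of observations in $B_y(s\zeta)$ is binomial with mean at least $n\eps/M\ge2k$. The number of observations with label $0$ in the disc of $\mathcal B_t$ containing $x$ is binomial with mean $n/(2MN)\le k/4$. By Chebyshev's inequality, with probability $1-O(1/k)$, the first number is at least $k$ and the second is less than $k/2$. Then all neighbors of $x$ lie in $B_y(4s)$ and fewer than half of them have label $0$, so that $x$ is assigned to class $1$. This applies to every $x$ in the support of $\mu^{(0)}$, whence $\liminf_t\E[L_{n_t}]\ge1/2$.

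Finally, let $g$ be the indicator of $\bigcup_yB_y(4s)$ with the support of $\mu^{(0)}$ removed. Then $\E[g(X)]\le1/t+\beta_t\to0$. By the previous paragraph, the left side of \eqref{stone} at $n=n_t$ is at least $1/4-o(1)$. So \eqref{stone} holds for no constant $C$.
\end{proof}

\end{document}
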